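\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Quantum metrics on Hecke algebras]{Quantum metrics on Iwahori--Hecke algebras: affine types and isolated flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The word length of a finite rank Coxeter group defines a spectral triple on each of its Iwahori--Hecke algebras. We prove that this triple yields a compact quantum metric space, for all positive multi-parameters, whenever the group contains no copy of $\mathbb{Z}\times\mathbb{F}_2$. This covers all affine Hecke algebras, a case singled out by Klisse and Perovi\'c, and the Hecke algebras of all finitely generated reflection groups of real hyperbolic spaces. The result follows from a Gagliardo--Nirenberg inequality that is locally uniform in the parameter $q$. We deduce continuity in the quantum Gromov--Hausdorff propinquity at $q=1$ and at generic $q$.
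\end{abstract}

\maketitle

\section{Introduction}

Iwahori--Hecke algebras deform the group algebras of Coxeter groups. Those of affine type govern the Iwahori-spherical representations of reductive $p$-adic groups \cite{IM}, and their C$^\ast$-completions carry a well-developed harmonic analysis \cite{Opdam}. For a general Coxeter system $(W,S)$ and a positive multi-parameter $q$, the algebra $\mathbb{C}_q[W]$ acts on $\ell^2(W)$ and generates a C$^\ast$-algebra $C^\ast_{r,q}(W)$; see \cite[Chapter 19]{Davis}.

Let $D$ be multiplication by the word length on $\ell^2(W)$. Following Connes \cite{Connes}, the seminorm $L^{(q)}_S(x):=\|[D,x]\|$ on $\mathbb{C}_q[W]$ induces a distance between states. If this distance metrizes the weak$^\ast$-topology, one obtains a \emph{compact quantum metric space} in the sense of Rieffel \cite{Rieffel98,Rieffel99}. For word lengths on groups this is known for $\mathbb{Z}^n$ \cite{Rieffel02}, for word-hyperbolic groups \cite{OR} and for groups of polynomial growth \cite{CR}. It can fail \cite{Klisse}, even for groups with rapid decay \cite{AK}.

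For Iwahori--Hecke algebras the problem was posed by Klisse and Perovi\'c \cite[Question 5.2]{KP}. They solved it for right-angled word-hyperbolic groups by verifying the Haagerup-type condition of \cite{OR}, and they singled out the affine types as a natural next case. There the Haagerup-type condition fails as soon as $\mathbb{Z}^2\subseteq W$. The arguments of \cite{Rieffel02,CR} use the group structure, which is lost for $q\neq1$.

We settle the affine case as part of a larger class. A finite rank Coxeter group has \emph{isolated flats} if it is hyperbolic relative to virtually Abelian subgroups. By work of Caprace \cite{Caprace}, this means that it contains no copy of $\mathbb{Z}\times\mathbb{F}_2$.

\begin{introtheorem}[Theorem \ref{CQMS}]\label{A}
Let $(W,S)$ be a finite rank Coxeter system with isolated flats. Then $(C^\ast_{r,q}(W),L_S^{(q)})$ is a compact quantum metric space for every multi-parameter $q$.
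\end{introtheorem}

The hypothesis holds for all affine and all word-hyperbolic Coxeter groups, for discrete reflection groups of real hyperbolic spaces, for all systems without commuting generators, and for all systems of rank at most four. Theorem \ref{A} follows from a quantitative statement.

\begin{introtheorem}[Theorem \ref{GN}]\label{B}
Let $(W,S)$ be as above and let $\mathcal{K}$ be a compact set of multi-parameters. There are $C>0$ and $0<\alpha<1$ such that
\begin{equation}\label{eq:GN}
\|x\|\leq C\big(\|x\|_2+\|[D,x]\|^{1-\alpha}\|x\|_2^{\alpha}\big)
\qquad\text{for all }q\in\mathcal{K},\ x\in\mathbb{C}_q[W].
\end{equation}
\end{introtheorem}

The uniformity in $q$ lets us extend the convergence theorem of \cite{KP} for Latr\'emoli\`ere's propinquity \cite{Lat}. Here $\overline{L}{}^{(q)}_S$ denotes the closure of $L_S^{(q)}$.

\begin{introtheorem}[Theorem \ref{Continuity}]\label{C}
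For $(W,S)$ as above, the map $q\mapsto(C^\ast_{r,q}(W),\overline{L}{}^{(q)}_S)$ is continuous for the quantum Gromov--Hausdorff propinquity at $q=1$ and at every point of a dense $G_\delta$ set of parameters.
\end{introtheorem}

All three theorems persist when $W$ is multiplied by a virtually Abelian Coxeter group (Proposition \ref{Products}).

The proof has two parts. In the affine case we show that the norm of an operator on a ball of $W$ controls its norm on the ball of twice the radius. This comes from an inequality of Tur\'an type \cite{Turan} and needs no information about the tempered dual. In the general case we estimate the trace of $y^3$, a sum over triangles, and pass to the operator norm by De Giorgi's iteration \cite{DG}. Triangles are split into thin ones and those centred in a flat, in the spirit of the proofs of rapid decay in \cite{ChR,DSRD}. The commutator bound can be applied from each of the three corners of a triangle. We combine the three bounds through a sign identity of Cotlar type, an idea familiar from Hilbert transforms on free groups \cite{MR}.

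\vspace{3mm}
\noindent\emph{Structure}. Section \ref{S2} collects background. Section \ref{S3} treats virtually Abelian groups, with operator coefficients. Section \ref{S4} describes the structure constants in the presence of isolated flats. Theorems \ref{A} and \ref{B} are proved in Section \ref{S5}, and Theorem \ref{C} in Section \ref{S6}. Section \ref{S7} discusses the Haagerup-type condition and the cases that we leave open.

\section{Preliminaries}\label{S2}

\subsection{General Notation}
Throughout, $(W,S)$ is a finite rank Coxeter system and $q$ ranges over a fixed compact set $\mathcal{K}$ of multi-parameters. Unless indicated otherwise, constants depend only on $(W,S)$ and $\mathcal{K}$. This includes the constants implicit in $\lesssim$, in $O(\cdot)$ and in the words ``boundedly many''.

Let $A$ be a self-adjoint operator with integer spectrum and eigenprojections $E_i$. For a bounded operator $Z$ and a function $\phi$, let $\phi\circ_AZ$ be the matrix with blocks $\phi(i-j)E_iZE_j$. We say that $Z$ has \emph{$A$-propagation at most $n$} if $E_iZE_j=0$ for $|i-j|>n$. If $\phi(j)=\int e^{isj}d\nu(s)$ for a finite measure $\nu$, then $\phi\circ_AZ=\int e^{isA}Ze^{-isA}d\nu(s)$.

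Fix a smooth even function $\psi$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$, and put $\psi_n:=\psi(\cdot/n)$. Both $\psi(s)$ and $(1-\psi(s))/s$ have integrable Fourier transforms. Hence, for real $n>0$,
\begin{equation}\label{eq:Jackson}
\|\psi_n\circ_AZ\|\lesssim\|Z\|,\qquad\|Z-\psi_n\circ_AZ\|\lesssim n^{-1}\|[A,Z]\|.
\end{equation}
If $Z$ has $A$-propagation at most $n$ and $I\subseteq\mathbb{R}$ is any interval, the $L^1$-bound for the Dirichlet kernel gives
\begin{equation}\label{eq:Dirichlet}
\|1_I\circ_AZ\|\lesssim\log(2+n)\|Z\|.
\end{equation}
We also use the standard estimate
\begin{equation}\label{eq:Calculus}
\|[\phi(X/r),Z]\|\leq C_\phi\,r^{-1}\|[X,Z]\|
\end{equation}
for self-adjoint $X$ and smooth $\phi$ with compactly supported derivative. Here one of $X$ and $Z$ may be an unbounded self-adjoint operator.

\subsection{Iwahori--Hecke Algebras}
We use the normalization of \cite{KP}. A \emph{multi-parameter} is a tuple $q\in\mathbb{R}_{>0}^S$ that is constant on conjugate generators. Put $p_s:=q_s^{1/2}-q_s^{-1/2}$. The $\ast$-algebra $\mathbb{C}_q[W]$ has a basis $(T_w)_{w\in W}$ with $T_w^\ast=T_{w^{-1}}$ and
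\[
T_sT_w=\begin{cases}T_{sw},&|sw|>|w|,\\T_{sw}+p_sT_w,&|sw|<|w|.\end{cases}
\]
We write $x=\sum_wx(w)T_w$. The basis is orthonormal for the tracial state $\tau(x):=x(e)$, and we identify it with the standard basis of $\ell^2(W)$. Left multiplication generates $C^\ast_{r,q}(W)$ and a von Neumann algebra $\mathcal{N}_q(W)$. The latter is the commutant of the right multiplications, and $\tau$ is faithful on it.

Let $DT_w:=|w|T_w$, and let $P_n$ and $\Pi_r$ be the spectral projections of $D$ for $\{n\}$ and $[0,r]$. We abbreviate $L(x):=L_S^{(q)}(x)=\|[D,x]\|$. Evaluating the commutator at $T_e$ gives
\begin{equation}\label{eq:H1}
\sum_w|w|^2|x(w)|^2\leq L(x)^2.
\end{equation}

The structure constants
\[
t(g_1,g_2,g_3):=\tau(T_{g_1}T_{g_2}T_{g_3})
\]
are polynomials in the $p_s$ with non-negative coefficients. They are invariant under cyclic rotation and under the \emph{reflection} $(g_1,g_2,g_3)\mapsto(g_1^{-1},g_3^{-1},g_2^{-1})$. If $|uc|=|u|+|c|$, then
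\begin{equation}\label{eq:Expand}
t(g_1,uc,g_3)=\sum_{v\in W}t(g_1,u,v^{-1})\,t(v,c,g_3).
\end{equation}
Fix $\bar p>0$ with $|p_s|\leq\bar p$ for all $s\in S$ and $q\in\mathcal{K}$. Let $\bar t$ denote the structure constants of the Hecke algebra in which every $p_s$ equals $\bar p$, so that $|t|\leq\bar t$. We call $(g_1,g_2,g_3)$ a \emph{triangle} if $\bar t(g_1,g_2,g_3)\neq0$. With indices modulo $3$, put
\[
\kappa_i:=\tfrac12\big(|g_{i-1}|+|g_i|-|g_{i+1}|\big),\qquad\text{so that}\quad|g_i|=\kappa_i+\kappa_{i+1}.
\]

\begin{lemma}\label{Basic}
\begin{enumerate}
\item Every triangle satisfies $|g_1g_2|\leq|g_3|\leq|g_1|+|g_2|$. In particular, all $\kappa_i$ are non-negative.
\item For $g_1,g_2\in W$ and $n\geq0$, the sum of $\bar t(g_1,g_2,g_3)$ over all $g_3$ with $|g_3|\geq|g_1|+|g_2|-n$ is at most $(1+\bar p)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{About (1)}: The upper bound is clear. For the lower bound, induct on $|g_1|$ and write $g_1=gs$ with $|g|<|g_1|$. Then $T_{g_1}T_{g_2}$ equals $T_gT_{sg_2}$, plus a multiple of $T_gT_{g_2}$ if $|sg_2|<|g_2|$. In that case $|gg_2|>|gsg_2|$ by \cite[Lemma 2.2.10]{BB}.

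\emph{About (2)}: Multiply $T_{g_2}$ by the letters of $g_1$ one at a time. At each descent a term branches into two, with weights $1$ and $\bar p$. Both branches lose at least one unit against the maximal possible length. So only terms with at most $n$ branchings contribute.
\end{proof}

\subsection{Coxeter Groups with Isolated Flats}
For $J\subseteq S$, let $W_J$ be the special subgroup and $W^J$ the set of shortest representatives of the cosets $wW_J$. Each $w$ is uniquely a product $ah$ with $a\in W^J$ and $h\in W_J$, and then $|w|=|a|+|h|$.

\begin{theorem}[{\cite[Corollary D, and Theorem A$'$ of the erratum]{Caprace}}]
The group $W$ has isolated flats if and only if any two commuting infinite special subgroups generate a virtually Abelian group. In this case $W$ is hyperbolic relative to a family $(W_J)_{J\in\mathcal{J}}$ of virtually Abelian special subgroups.
\end{theorem}

If $W$ is word-hyperbolic we take $\mathcal{J}=\{\emptyset\}$. From now on a \emph{coset} is a set $\PP=wW_J$ with $J\in\mathcal{J}$. We write $d$ for the metric of the Cayley graph, $N_r$ for closed $r$-neighbourhoods, and $\pi_\PP(x)$ for the unique point of $\PP$ closest to $x\in W$. Relative hyperbolicity provides $\delta\geq1$ with the following properties.
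\begin{enumerate}[label=(R\arabic*)]
\item For each $r$, the sets $N_r(\PP)\cap N_r(\PP')$ with $\PP\neq\PP'$ have uniformly bounded diameter.
\item For $r\geq1$, a geodesic with endpoints in $N_r(\PP)$ lies in $N_{\delta r}(\PP)$.
\item If $d(\pi_\PP(x),\pi_\PP(y))\geq\delta$, every geodesic from $x$ to $y$ passes within $\delta$ of both $\pi_\PP(x)$ and $\pi_\PP(y)$.
\item For every geodesic triangle with vertices $x_1,x_2,x_3$ there are a coset $\PP$ and points $x_{ij}\in N_\delta(\PP)$, $i\neq j$, such that $x_i,x_{ij},x_{ji},x_j$ lie in this order on the side $[x_i,x_j]$, and $d(x_{ij},x_{ik})\leq\delta$.
\end{enumerate}
For (R1)--(R3) see \cite[Section 1]{Sisto}. For (R4) see \cite[Corollary 8.14 and Lemma 8.19]{DS} and \cite[Proposition 2.9]{DSRD}.

\subsection{Compact Quantum Metric Spaces}
We regard $L$ as a seminorm on the self-adjoint part of $C^\ast_{r,q}(W)$, infinite outside $\mathbb{C}_q[W]$. By \eqref{eq:H1} it vanishes only on scalars. By \cite[Proposition 1.3]{OR}, the pair $(C^\ast_{r,q}(W),L)$ is a compact quantum metric space if and only if
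\[
\mathcal{B}_q:=\{x=x^\ast\in\mathbb{C}_q[W]\mid\tau(x)=0,\ L(x)\leq1\}
\]
is totally bounded in the operator norm.

\section{Affine Hecke Algebras}\label{S3}

In this section $W$ is virtually Abelian, that is, a product of finite and irreducible affine Coxeter groups. Let $H$ be a Hilbert space and $A$ a self-adjoint operator on $H$ with spectrum in $\mathbb{N}$. On $H\otimes\ell^2(W)$ we write $A$, $D$ and $\Pi_r$ for the amplified operators, and we put
\[
\DD:=A+D,\qquad\LL(Z):=\|[\DD,Z]\|,\qquad\mathcal{M}:=\mathcal{B}(H)\mathbin{\overline{\otimes}}\mathcal{N}_q(W).
\]
All constants are independent of $H$ and $A$.

\begin{theorem}\label{Localization}
For all $Z\in\mathcal{M}$ and all real $n>0$,
\[
\|Z\|\lesssim\|Z\Pi_n\|+n^{-1}\LL(Z).
\]
\end{theorem}

\subsection{A Doubling Property}
The proof needs two lemmas about translations.

\begin{lemma}\label{Translations}
There are $c_0\in(0,1)$ and a finite set $\Lambda\subseteq W\setminus\{e\}$, whose elements satisfy $|\lambda^m|=m|\lambda|$ for $m\in\mathbb{N}$, with the following property. If $|w|\geq1/c_0$ and $m\in\mathbb{N}$ is at most $c_0|w|$, then $|w\lambda^{-m}|=|w|-m|\lambda|$ for some $\lambda\in\Lambda$.
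\end{lemma}

\begin{proof}
For finite $W$ this is vacuous if $c_0$ is small. By considering the longest component of $w$, we may assume that $W$ is irreducible affine. We use its action on alcoves \cite[Chapter 4]{Hum}. For a positive root $\varphi$ of the underlying finite root system, put $k_\varphi(w):=\lfloor\varphi(z)\rfloor$, where $z$ is an interior point of the alcove of $w$. Counting separating walls gives
\[
|v^{-1}w|=\sum_{\varphi>0}|k_\varphi(v)-k_\varphi(w)|,
\]
and $k_\varphi(\lambda^m)=m\varphi(\lambda)$ for a translation $\lambda$.

Let $\Lambda=\Lambda^{-1}$ be a finite set of non-trivial translations in $W$ that meets every extremal ray of every Weyl chamber. Write $z=\sum_iz_i\lambda_i$ with $z_i\geq0$, where the $\lambda_i\in\Lambda$ span a closed chamber containing $z$. Then $\max_iz_i\geq c_0|w|$ for $|w|\geq1/c_0$, if $c_0$ is small. Each root has constant sign on the chamber. So for $m\leq z_i$ the integer $m\varphi(\lambda_i)$ lies between $0$ and $\varphi(z)$, hence between $0$ and $k_\varphi(w)$. This gives $|\lambda_i^{-m}w|=|w|-m|\lambda_i|$. Apply this to $w^{-1}$.
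\end{proof}

\begin{lemma}\label{TuranLemma}
There is a constant $C$ such that for all $\lambda\in\Lambda$ and $m\geq C$,
\[
T_\lambda^m(T_\lambda^m)^\ast\leq\frac Cm\sum_{0\leq j\leq m/2}T_\lambda^j(T_\lambda^j)^\ast.
\]
\end{lemma}

\begin{proof}
By the Bernstein presentation \cite[Section 3]{Lusztig}, $\mathbb{C}_q[W]$ is a free module over a commutative subalgebra, of finite rank $n$ independent of $q$. It therefore satisfies the standard polynomial identity of degree $2n$, and so does its weak closure. Hence $\mathcal{N}_q(W)$ is a direct sum of algebras $L^\infty(\Omega_k)\otimes M_k(\mathbb{C})$ with $k\leq n$.

We have $\|T_\lambda^m\|_2=\|T_{\lambda^m}\|_2=1$ for all $m$. The Hilbert--Schmidt norm of a matrix dominates its spectral radius, so almost every fibre $B$ of $T_\lambda$ has spectral radius at most $1$. It suffices to prove the inequality for such a matrix $B$.

Let $l$ be an integer with $m/(6n)\leq l\leq m/(4n)$. By the Cayley--Hamilton theorem, $B^l$ is annihilated by a monic polynomial of degree $n$ with all roots in the closed unit disc. Thus $B^{4nl}=\sum_{i<n}c_iB^{il}$, with $|c_i|$ bounded in terms of $n$. Multiplying by $B^{m-4nl}$, we obtain
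\[
B^m(B^m)^\ast\lesssim\sum_{i<n}B^{m-(4n-i)l}\big(B^{m-(4n-i)l}\big)^\ast.
\]
All exponents on the right lie in $[0,m/2]$, and for fixed $i$ they are distinct for distinct $l$. For $m\geq24n$ there are at least $m/(24n)$ choices of $l$. Averaging over them proves the lemma.
\end{proof}

\begin{proposition}\label{Doubling}
For all $Z\in\mathcal{M}$ and $r\geq0$ we have $\|Z\Pi_{2r}\|\lesssim\|Z\Pi_r\|$. Moreover, $\|Z\Pi_r\|\lesssim(1+r)^{d_0}\|Z\Pi_0\|$ for a constant $d_0$.
\end{proposition}

\begin{proof}
Since $Z$ commutes with right multiplications, $\|Z\Pi_r\|\leq\sum_{|w|\leq r}\|T_w\|\|Z\Pi_0\|$. This takes care of bounded $r$.

Let $r$ be large and $m:=\lfloor c_0r/2\rfloor$. By Lemma \ref{Translations}, a unit vector $\xi$ in the range of $\Pi_r$ is an orthogonal sum
\[
\xi=\Pi_{r/2}\xi+\sum_{\lambda\in\Lambda}\eta_\lambda T_\lambda^m,
\]
where $\eta_\lambda$ is supported on elements $v$ with $|v\lambda^m|=|v|+m|\lambda|\leq r$. For $j\leq m/2$ the vector $\eta_\lambda T_\lambda^j$ has norm $\|\eta_\lambda\|\leq1$ and lies in the range of $\Pi_{r-m/2}$. Lemma \ref{TuranLemma} gives
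\[
\|(Z\eta_\lambda)T_\lambda^m\|^2\leq\frac Cm\sum_{j\leq m/2}\|Z(\eta_\lambda T_\lambda^j)\|^2\lesssim\|Z\Pi_{r-m/2}\|^2.
\]
Hence $\|Z\Pi_r\|\lesssim\|Z\Pi_{(1-c_0/5)r}\|$ for large $r$. Both claims follow by iteration.
\end{proof}

\subsection{Localization of the Norm}

\begin{proof}[Proof of Theorem \ref{Localization}]
Assume $\|Z\|=1$ and let $\ell>0$ satisfy $\ell\geq\LL(Z)$. For real $k\geq0$ and $r>0$ put
\[
Q_{k,r}:=1(A\geq k)\,1(\DD\leq k+r),\qquad a(r):=\sup_{k\geq0}\|ZQ_{k,r}\|^2.
\]
Then $a(r)\leq\|Z\Pi_r\|^2$, and $a(r)\to1$ as $r\to\infty$.

\smallskip
\emph{Claim.} $a(10r)\leq a(9r)+C(\ell/r)^{2/5}$ for all $r>0$.

\emph{Proof of the Claim:} We may assume that $\sigma:=(\ell/r)^{2/5}\leq1$. Put $b:=a(9r)$ and fix $k$. Replace $H$ by the range of $1(A\geq k)$ and $A$ by $A-k$, and let $X$ be the compression of $Z^\ast Z$. With the projections $Q$ now referring to the shifted operator, we have
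\[
0\leq X\leq1,\qquad\|[\DD,X]\|\leq2\ell,\qquad QXQ\leq b\ \text{ for }Q\in\{Q_{0,9r},Q_{5r,9r}\}.
\]
We must bound $Q_{0,10r}XQ_{0,10r}$.

Let $E:=1(X\geq b+2\sigma)$ and $F:=1(X\leq b+\sigma)$. For either $Q$ and $\xi=Q\xi$ we have $(b+\sigma)(\|\xi\|^2-\|F\xi\|^2)\leq b\|\xi\|^2$, so $\sigma\|\xi\|^2\leq2\|F\xi\|^2$. Thus every vector $\xi$ satisfies
\begin{equation}\label{eq:Gap}
\|\xi\|\lesssim\sigma^{-1/2}\big(\|F\xi\|+\|(1-Q)\xi\|\big).
\end{equation}
Fix smooth compactly supported functions $0\leq\phi_1,\phi_2\leq1$ such that $\phi_1$ is $1$ on $[0,8]$ and $0$ on $[9,\infty)$, while $\phi_2$ is $1$ on $[0,10]$ and $0$ on $[14,\infty)$. Put $\Phi_i:=\phi_i(\DD/r)$. The spectral sets of $E$ and $F$ are half-lines at distance $\sigma$, so by \eqref{eq:Calculus},
\[
\|F\Phi_iE\|\leq\sigma^{-1}\|[X,\Phi_i]\|\lesssim\ell r^{-1}\sigma^{-1}.
\]
Now \eqref{eq:Gap} with $Q=Q_{0,9r}$ gives $\|\Phi_1E\|\lesssim\ell r^{-1}\sigma^{-3/2}$.

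Let $G:=1(A<5r)$. Since $G\Pi_{3r}=\Phi_1G\Pi_{3r}$, Proposition \ref{Doubling} applied to $EG$ yields
\[
\|EG\Pi_{14r}\|\lesssim\|EG\Pi_{3r}\|\lesssim\ell r^{-1}\sigma^{-3/2}.
\]
Moreover, $(1-Q_{5r,9r})\Phi_2=\Phi_2G\Pi_{14r}$. So \eqref{eq:Gap} with $Q=Q_{5r,9r}$ gives $\|\Phi_2E\|\lesssim\ell r^{-1}\sigma^{-2}=\sigma^{1/2}$. Since $X\leq b+2\sigma+E$, we conclude that $Q_{0,10r}XQ_{0,10r}\leq b+C\sigma$. This proves the claim.

\smallskip
Summing the claim over $9r=(10/9)^jn$, $j\in\mathbb{N}$, gives $1\leq\|Z\Pi_n\|^2+C'(\ell/n)^{2/5}$. One of the two summands is at least $1/2$, which proves the theorem.
\end{proof}

The second part of the next corollary says that a bound on the commutator with $A+D$ controls $A$ and $D$ separately.

\begin{corollary}\label{Pieces}
Let $Z\in\mathcal{M}$ with $\LL(Z)<\infty$.
\begin{enumerate}
\item For $n\geq1$ we have $\|Z\|\lesssim n^{d_0}\|Z\Pi_0\|+n^{-1}\LL(Z)$.
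\item We can write $Z=\sum_{k\geq0}Z^{(k)}$, where the operator $Z^{(k)}$ has $A$-propagation and $\DD$-propagation at most $2^{k+1}$. Moreover, $\|Z^{(k)}\|\lesssim\|Z\|$ for all $k$, and $\|Z^{(k)}\|\lesssim2^{-k}\LL(Z)$ for $k\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{About (1)}: Combine Theorem \ref{Localization} and Proposition \ref{Doubling}.

\emph{About (2)}: Let $Z^+:=((\psi_{2m}-\psi_m)1_{(0,\infty)})\circ_AZ$. The multiplier is a dilate of a fixed test function, so $Z^+\in\mathcal{M}$ and $\LL(Z^+)\lesssim\LL(Z)$. As $Z^+$ raises $A$ by at least $m$, the operator $Z^+\Pi_{m/2}$ raises $\DD$ by at least $m/2$. Thus $\psi_{m/4}\circ_\DD(Z^+\Pi_{m/2})=0$, and \eqref{eq:Jackson} gives $\|Z^+\Pi_{m/2}\|\lesssim\LL(Z)/m$. By Theorem \ref{Localization}, $\|Z^+\|\lesssim\LL(Z)/m$.

Negative frequencies are handled by taking adjoints. Summing over $m=2^jn$ shows that $\|Z-\psi_n\circ_AZ\|\lesssim\LL(Z)/n$. By \eqref{eq:Jackson}, the operators $Z_n:=\psi_n\circ_\DD(\psi_n\circ_AZ)$ therefore satisfy $\|Z_n\|\lesssim\|Z\|$ and $\|Z-Z_n\|\lesssim\LL(Z)/n$. Put $Z^{(0)}:=Z_1$ and $Z^{(k)}:=Z_{2^k}-Z_{2^{k-1}}$.
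\end{proof}

For $H=\mathbb{C}$ we have $\|x\Pi_0\|=\|x\|_2$. Optimizing over $n$ in (1) thus already proves Theorem \ref{B} for affine Hecke algebras.

\section{Structure Constants in the Presence of Isolated Flats}\label{S4}

From now on $W$ has isolated flats. For each $g\in W$ fix a geodesic $\gamma_g$ from $e$ to $g$, parametrized by arc length.

\subsection{Flats and Shallow Points}
For $x,y\in W$ and a coset $\PP$, consider the possibly empty interval
\[
I_\PP(x,y):=[\,d(x,\PP),\ d(x,y)-d(y,\PP)\,].
\]
A number $k$ is \emph{$r$-deep in $\PP$} for $(x,y)$ if $[k-r,k+r]\subseteq I_\PP(x,y)$. It is \emph{$r$-shallow} if it is $r$-deep in no coset. For an element $g$, these terms refer to the pair $(e,g)$. Exchanging $x$ and $y$ corresponds to replacing $k$ by $d(x,y)-k$.

Let $\gamma$ be a geodesic from $x$ to $y$. If $I_\PP(x,y)$ has length at least $\delta$, then $d(\pi_\PP(x),\pi_\PP(y))\geq\delta$. By (R3), $\gamma$ maps both ends of the interval into $N_{2\delta}(\PP)$. So by (R2),
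\begin{equation}\label{eq:Near}
\gamma(I_\PP(x,y))\subseteq N_{2\delta^2}(\PP).
\end{equation}

\begin{lemma}\label{Reduced}
There is a constant $R_0\geq\delta$ with the following properties.
\begin{enumerate}
\item For $\PP\neq\PP'$, the interval $I_\PP(x,y)\cap I_{\PP'}(x,y)$ has length less than $R_0$.
\item If $J\in\mathcal{J}$, $a,b\in W^J$, $h\in W_J$ and $|h|\geq R_0$, then $|ahb^{-1}|=|a|+|h|+|b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{About (1)}: This follows from \eqref{eq:Near} and (R1).

\emph{About (2)}: The projections of $x:=a^{-1}$ and $y:=hb^{-1}$ to $\PP:=W_J$ are $e$ and $h$. Suppose that $|h|\geq\delta$ and that the concatenation $[x,e][e,h][h,y]$ is not a geodesic. Then it crosses some wall twice. The products $ah$ and $hb^{-1}$ are reduced, so this wall separates $\{x,y\}$ from $\{e,h\}$. Since $ah'$ is reduced for every $h'\in W_J$, the wall separates no two points of $\PP$. Hence its reflection $w$ does not lie in $W_J$.

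A geodesic from $x$ to $y$ does not cross the wall, and by (R3) it passes within $\delta$ of $e$ and $h$. So $w$ moves both points by at most $2\delta$. Thus $e,h\in\PP\cap N_{2\delta}(w\PP)$, and (R1) bounds $|h|$.
\end{proof}

\begin{definition}
Put $R:=2R_0$. A \emph{flat} of $g$, of type $J\in\mathcal{J}$, is a triple $F=(a,h,b)\in W^J\times W_J\times W^J$ with $g=ahb^{-1}$ and $|h|\geq R$. Its \emph{length} is $|h|$, its \emph{interval} is $[|a|,|a|+|h|]$, and its \emph{offset} is
\[
\omega(F):=\big||a|-|b|\big|-|h|.
\]
\end{definition}

Through $\PP=aW_J$, the flats of $g$ correspond bijectively to the cosets for which $I_\PP(e,g)$ has length at least $R$, and $I_\PP(e,g)$ is the interval of the flat. By Lemma \ref{Reduced}(1), no such interval contains another, and each point lies in at most two of them. We order the flats of $g$ by their left endpoints; there are at most $|g|$ of them. The distance from $|g|/2$ to the interval of $F$ is $\max\{\omega(F),0\}/2$. Consequently, for $n\geq0$,
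\begin{equation}\label{eq:Count}
\#\{\text{flats }F\text{ of }g\mid\omega(F)\leq n\}\lesssim1+n.
\end{equation}

We write $(x|y)_z:=\frac12(d(x,z)+d(z,y)-d(x,y))$.

\begin{lemma}\label{Shallow}
Let $\gamma$ be a geodesic from $x$ to $y$, let $k\in[0,d(x,y)]$ be an integer, and let $z\in W$.
\begin{enumerate}
\item If $k$ is $r$-shallow, then $\min\{(x|z)_{\gamma(k)},(y|z)_{\gamma(k)}\}\leq r+2\delta$.
\item Suppose that $d(x,z)\leq k+r'$ and $d(z,y)\leq d(x,y)-k+r'$. Then there is a coset $\PP$ with $d(z,\PP)\leq r'+2\delta$ such that, for every $r\geq0$, either $k$ is $r$-deep in $\PP$ or $d(z,\gamma(k))\leq r'+2r+4\delta$.
\item Let $|uc|=|u|+|c|$ and let $|u|$ be $r$-shallow for $uc$. If $(g_1,u,v^{-1})$ and $(v,c,g_3)$ are triangles, then
\[
0\leq|v|-\max\{|g_1|-|u|,\ |g_3|-|c|\}\leq2r+4\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (R4) to a geodesic triangle with side $\gamma$ and third vertex $z$. This gives a coset $\PP$ and $k_1\leq k_2$ such that $\gamma(k_1),\gamma(k_2)\in N_\delta(\PP)$ lie within $\delta$ of $[x,z]$ and $[y,z]$, respectively. Then $[k_1+\delta,k_2-\delta]\subseteq I_\PP(x,y)$. If $k$ is not $r$-deep in $\PP$, then $k<k_1+r+\delta$ or $k>k_2-r-\delta$. By symmetry we treat the first case.

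\emph{About (1)}: The function $j\mapsto(x|z)_{\gamma(j)}$ is non-decreasing and $1$-Lipschitz, and it is at most $\delta$ at $j=k_1$.

\emph{About (2)}: Let $z_1\in[z,x]$ and $z_2\in[z,y]$ be the two points of (R4) belonging to $z$. From $d(x,y)\leq d(x,z_1)+\delta+d(z_2,y)$ we get $d(z,z_1)+d(z,z_2)\leq2r'+\delta$. Hence $d(z,\PP)\leq r'+2\delta$, whether or not $k$ is deep. Next, $d(x,z)\geq k_1+d(\gamma(k_1),z)-2\delta$. Therefore
\[
d(z,\gamma(k))\leq|k-k_1|+(k-k_1)+r'+2\delta\leq r'+2r+4\delta.
\]

\emph{About (3)}: The lower bound follows from Lemma \ref{Basic}(1). Apply (1) to a geodesic from $e$ to $uc$ through $u$, with $z=uv^{-1}$. It shows that $|v|+|u|-|uv^{-1}|$ or $|v|+|c|-|vc|$ is at most $2r+4\delta$. By Lemma \ref{Basic}(1), $|uv^{-1}|\leq|g_1|$ and $|vc|\leq|g_3|$.
\end{proof}

\subsection{Fat and Thin Triangles}

\begin{definition}
A \emph{core} of a triple $(g_1,g_2,g_3)$ consists of flats $(a_i,h_i,a_{i+1})$ of $g_i$, $i\in\mathbb{Z}/3\mathbb{Z}$, all of the same type. A triangle is \emph{fat} if it has a core. It is \emph{$r$-thin} if $\kappa_i$ is $r$-shallow for $g_i$ for each $i$.
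\end{definition}

Let $(u,h,c)$ be a flat of $g_2$ of type $J$, with interval $[l,l']$. Right multiplication by $T_h$ preserves each space $\ell^2(aW_J)$. So two applications of \eqref{eq:Expand} give
\begin{equation}\label{eq:Flat}
t(g_1,g_2,g_3)=\sum_{a\in W^J}\ \sum_{h',h''\in W_J}t(g_1,u,(ah')^{-1})\ t(h',h,h'')\ t(ah''^{-1},c^{-1},g_3),
\end{equation}
and likewise for $\bar t$. Consider a term that is non-zero for $\bar t$. Then $(h',h,h'')$ is a triangle, and
\begin{equation}\label{eq:Sides}
|g_1|\leq|a|+|h'|+|u|,\qquad|g_3|\leq|c|+|h''|+|a|.
\end{equation}
If $|h'|\geq R_0$, Lemma \ref{Reduced}(2) shows that $g_1=ah'u^{-1}$, that the first factor is $1$, and that the first inequality is an equality. Likewise, if $|h''|\geq R_0$, then $g_3=ch''a^{-1}$, the last factor is $1$, and the second inequality is an equality. Inserting this into $2\kappa_2=|g_1|+|g_2|-|g_3|$ and using $|h|\leq|h'|+|h''|$, we obtain four cases.
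\begin{enumerate}[label=(\alph*)]
\item If $|h'|,|h''|\geq R$, then $(u,h,c)$ belongs to a core.
\item If $|h'|<R\leq|h''|$, then $\kappa_2\leq|u|+|h'|<l+R$.
\item If $|h''|<R\leq|h'|$, then $\kappa_2\geq|u|+|h|-|h''|>l'-R$.
\item If $|h'|,|h''|<R$, then $|h|<2R$.
\end{enumerate}

\begin{proposition}\label{Fat}
\begin{enumerate}
\item If a triple has a core $(a_i,h_i,a_{i+1})_i$, then $t(g_1,g_2,g_3)=t(h_1,h_2,h_3)$. In the expansion \eqref{eq:Flat} at $(a_2,h_2,a_3)$, only the term $(a,h',h'')=(a_1,h_1,h_3)$ can be non-zero.
\item A fat triangle has exactly one core, and $\kappa_i$ lies in the interval of the flat of $g_i$ in this core.
\item A triangle that is not fat is $R$-thin. A fat triangle with $|h_2|<2R$ is $2R$-thin.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{About (1)}: As $|h_2|\geq2R_0$, a non-zero term has $|h'|\geq R_0$ or $|h''|\geq R_0$. Assume the former; the other case is symmetric. Then $ah'=g_1a_2=a_1h_1$. Now \eqref{eq:Sides} gives $|h''|\geq|h_3|\geq R_0$, whence $h''=h_3$.

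\emph{About (2)}: By (1) for $\bar t$, the triple $(h_1,h_2,h_3)$ is a triangle. Let $\kappa_i'\geq0$ be its numbers $\kappa_i$. Then $\kappa_i=|a_i|+\kappa_i'$ lies in the interval of the flat of $g_i$, at distances $\kappa_i'$ and $\kappa_{i+1}'$ from its ends.

Any one flat of a core determines the other two. So a second core would use a different flat on every side, with $\kappa_i$ in both intervals. By Lemma \ref{Reduced}(1) this forces $\min\{\kappa_i',\kappa_{i+1}'\}<R_0$ for every $i$. Then two of the $\kappa_i'$ are less than $R_0$, so some $|h_i|<R$, a contradiction.

\emph{About (3)}: If $\kappa_2$ is $R$-deep in a coset, cases (b)--(d) are impossible for the corresponding flat, so the triangle is fat. Rotation gives the first claim. If $|h_2|=\kappa_2'+\kappa_3'<2R$, then each $\kappa_i$ is at distance less than $2R$ from an end of its interval in the core. By Lemma \ref{Reduced}(1), it is not $2R$-deep in any other coset either.
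\end{proof}

Thin triangles behave like triangles in a hyperbolic group; compare \cite[Section 4]{OR}.

\begin{proposition}\label{Thin}
For each $r$ there is a constant $C_r$ such that
\[
\sum_{(g_1,g_2,g_3)\ r\text{-thin}}\bar t(g_1,g_2,g_3)\,|\xi_1(g_1)\xi_2(g_2)\xi_3(g_3)|\leq C_r\|\xi_1\|_2\|\xi_2\|_2\|\xi_3\|_2
\]
for all $n_i\in\mathbb{N}$ and $\xi_i\in P_{n_i}\ell^2(W)$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $r$. Given an $r$-thin triangle, put $k_i:=\lfloor\kappa_i\rfloor$ and write $g_i=b_ic_i$ with $b_i:=\gamma_{g_i}(k_i)$.

We first bound $\bar t$, using \eqref{eq:Expand} for $g_2=b_2c_2$. By Lemma \ref{Shallow}(3), a non-zero term has $|v|\leq\kappa_1+O(1)$. So both of its factors are bounded by Lemma \ref{Basic}(2). Also $d(v,g_1)\leq|b_2|\leq|g_1|-\kappa_1$ by Lemma \ref{Basic}(1). By Lemma \ref{Shallow}(2), $v$ is within bounded distance of $b_1$. There are thus boundedly many terms, and $\bar t(g_1,g_2,g_3)\lesssim1$.

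Next we show that $c_{i-1}b_i$ has bounded length. Put $z:=g_{i-1}^{-1}$. The number $k_i$ is $(r+1)$-shallow for both $g_i$ and $z$. By Lemma \ref{Basic}(1),
\[
d(z,g_i)\leq|g_{i+1}|=|z|+|g_i|-2\kappa_i,
\]
which implies $(e|z)_{b_i}\leq(g_i|z)_{b_i}$. So $(e|z)_{b_i}\lesssim1$ by Lemma \ref{Shallow}(1). Apply Lemma \ref{Shallow}(2) to a geodesic from $e$ to $z$ through $c_{i-1}^{-1}$. As $|c_{i-1}|=k_i+O(1)$, it gives $d(b_i,c_{i-1}^{-1})\lesssim1$.

Thus $g_i=b_iw_ib_{i+1}^{-1}$, with boundedly many possibilities for $(w_1,w_2,w_3)$. Fix one of them, and note that the $k_i$ are determined by $n_1,n_2,n_3$. Define a matrix $M_i$ by $M_i(b,b'):=|\xi_i(g)|$ if $g:=bw_ib'^{-1}$ has length $n_i$ and $\gamma_g(k_i)=b$, and by zero otherwise. Its Hilbert--Schmidt norm is at most $\|\xi_i\|_2$. The corresponding part of the sum is $\lesssim\operatorname{Tr}(M_1M_2M_3)\leq\prod_i\|\xi_i\|_2$.
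\end{proof}

\subsection{Cutting a Side at its Midpoint}
We construct a substitute $t^\flat$ for $1(\kappa_2<\kappa_3)\,t$ that is accessible to operator norm estimates. Note that $\kappa_2-\kappa_3=2\kappa_2-|g_2|$. Put $\rho:=R+2\delta$, and let $R_1\geq\rho+1$ be a large constant, to be fixed in Lemma \ref{Multiplicity}.

An element $g$ is of the \emph{first kind} if it has a flat of length at least $2R$ whose interval is within distance $R_1$ of $|g|/2$. In that case choose one such flat $F_g$. If $g_2$ is of the first kind, define $t^\flat(g_1,g_2,g_3)$ as the sum of the terms with $|h''|\geq R$ in the expansion \eqref{eq:Flat} at $F_{g_2}$.

Every other element $g$ is of the \emph{second kind}. We then write $g=u_gc_g$ with $u_g:=\gamma_g(\lfloor|g|/2\rfloor)$, and we note that $|u_g|$ is $R$-shallow for $g$. If $g_2=uc$ is of the second kind and is factored in this way, put
\[
t^\flat(g_1,g_2,g_3):=\sum_{v:\ |v|+|c|\leq|g_3|+2\rho}t(g_1,u,v^{-1})\,t(v,c,g_3).
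\]
In both cases $t^\flat$ is real and $|t^\flat|\leq\bar t$.

\begin{lemma}\label{Multiplicity}
If $R_1$ is large enough, the following holds. For all $g_3\in W$ and $n\in\mathbb{N}$, there are boundedly many pairs $(v,c)$ such that $(v,c,g_3)$ is a triangle, $|v|+|c|\leq|g_3|+2\rho$, and $c=c_g$ for some $g$ of the second kind with $|g|=n$.
\end{lemma}

\begin{proof}
Put $\gamma:=\gamma_{g_3}$ and $k:=\min\{|c|,|g_3|\}$, where $|c|=\lceil n/2\rceil$. By Lemma \ref{Basic}(1), $|cg_3|\leq|v|$ and $|g_3v|\leq|c|$. So both $z=c^{-1}$ and $z=g_3v$ satisfy the hypothesis of Lemma \ref{Shallow}(2) with $r'=2\rho$.

We make the following observation. If a coset $\PP$ satisfies $\Delta:=d(c^{-1},\PP)\leq R_1-1$, then $k$ is not $(\Delta+2R)$-deep in $\PP$ for $g_3$. Otherwise $d(e,\PP)\leq|c|-\Delta-2R$, so $I_{g\PP}(e,g)$ contains $[|u_g|+\Delta,|u_g|+\Delta+2R]$, and $g$ would be of the first kind.

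For $R_1\geq2\rho+2\delta+1$, the observation and Lemma \ref{Shallow}(2) give $d(c^{-1},\gamma(k))\leq C_1$, with $C_1$ independent of $R_1$. Require also $R_1\geq C_1+2\delta^2+1$. Then \eqref{eq:Near} and the observation show that $k$ is $(C_1+2\delta^2+2R)$-shallow for $g_3$. By Lemma \ref{Shallow}(2), $g_3v$ is within bounded distance of $\gamma(k)$ as well.
\end{proof}

For a flat $F=(a,h,b)$ of $g$, put $\varepsilon_0(F):=\sgn(|a|-|b|)$. If $g$ is of the second kind, let $\varepsilon(F):=\varepsilon_0(F)$. If $g$ is of the first kind, let $\varepsilon(F):=1$ if $F$ comes strictly after $F_g$, and $\varepsilon(F):=-1$ otherwise. Then
\begin{equation}\label{eq:Signs}
\varepsilon(F)=\varepsilon_0(F)\quad\text{whenever }\omega(F)>2R_1.
\end{equation}
For a fat triangle put $\sigma:=\varepsilon(a_2,h_2,a_3)$, using its core. For all other triples put $\sigma:=\sgn(\kappa_2-\kappa_3)$.

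\begin{lemma}\label{Cut}
There is a constant $R_2$ such that $t-2t^\flat=\sigma t$, except possibly on $2R$-thin triangles with $|\kappa_2-\kappa_3|\leq R_2$.
\end{lemma}

\begin{proof}
Consider a triangle and put $m:=|g_2|/2$.

Let $g_2$ be of the first kind, and let $[l,l']$ be the interval of $F_{g_2}$. If $F_{g_2}$ belongs to a core, then $t^\flat=t$ by Proposition \ref{Fat}(1), and $\sigma=-1$. Otherwise only the mutually exclusive cases (b) and (c) occur. So either $\kappa_2<l+R$ and $t^\flat=t$, or $\kappa_2>l'-R$ and $t^\flat=0$. For a fat triangle this agrees with $\sigma$, by Proposition \ref{Fat}(2) and Lemma \ref{Reduced}(1). Any other triangle is $R$-thin, and a disagreement forces $|\kappa_2-m|\leq R+R_1$.

Let $g_2=uc$ be of the second kind. We have $(|g_1|-|u|)-(|g_3|-|c|)=2(\kappa_2-|u|)$. By Lemma \ref{Shallow}(3), $t^\flat=t$ if $\kappa_2\leq|u|$, and $t^\flat=0$ if $\kappa_2>|u|+\rho$. Hence $t-2t^\flat=\sgn(\kappa_2-m)\,t$ whenever $|\kappa_2-m|>\rho+1$. This settles triangles that are not fat. It also settles fat triangles for which the interval of $(a_2,h_2,a_3)$ is further than $R_1$ from $m$. The remaining fat triangles have $|h_2|<2R$, because $g_2$ is of the second kind. They are $2R$-thin and satisfy $|\kappa_2-m|\leq R_1+2R$.
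\end{proof}

\section{Quantum Metric Structures}\label{S5}

\subsection{A Cubic Estimate}
The main step is the following bound for third moments.

\begin{proposition}\label{Cubic}
There is $0<\beta<1$ such that all self-adjoint $y\in\mathbb{C}_q[W]$ satisfy
\[
|\tau(y^3)|\lesssim(\|y\|+L(y))^{1-\beta}\,\|y\|_2^{2+\beta}.
\]
\end{proposition}

By homogeneity we assume that $\|y\|+L(y)=1$, and we put $\theta:=\|y\|_2\leq1$.

For $J\in\mathcal{J}$, identify $\ell^2(W)$ with $\ell^2(W^J)\otimes\ell^2(W_J)$. Let $A$ be the length operator on $H:=\ell^2(W^J)$. This is the setting of Section \ref{S3} for $W_J$, with $\DD$ equal to the length operator of $W$. Since $y$ commutes with right multiplication by $\mathbb{C}_q[W_J]$, it lies in $\mathcal{M}$. Thus $y=\sum_{h\in W_J}y_h\otimes T_h$, where $y_h$ has entries $\langle yT_b,T_{ah}\rangle$ for $a,b\in W^J$. For $|h|\geq R$ this entry is $y(ahb^{-1})$, by Lemma \ref{Reduced}(2). Put
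\[
Y_J:=\sum_{|h|\geq R}y_h\otimes T_h.
\]

\begin{lemma}\label{Small}
There is $0<\beta_0<1$ such that $\LL(Y_J)\lesssim1$ and $\|Y_J\|\lesssim\theta^{\beta_0}$.
\end{lemma}

\begin{proof}
The operators $y_h$ and $[A,y_h]+|h|y_h$ are blocks of $y$ and $[\DD,y]$, so they are contractions. As $Y_J$ differs from $y$ by boundedly many terms $y_h\otimes T_h$ with $|h|<R$, we get $\LL(Y_J)\lesssim1$. Estimating by the Hilbert--Schmidt norm, and using \eqref{eq:H1},
\[
\|Y_J(1\otimes\Pi_0)\|^2\leq\sum_g\#\{\text{flats of }g\}\,|y(g)|^2\leq\sum_g|g|\,|y(g)|^2\leq\theta.
\]
Now apply Corollary \ref{Pieces}(1) with $n=\theta^{-1/(2d_0+2)}$.
\end{proof}

For a function $f$ from the flats of type $J$ to $[-1,1]$, and for $c\in W^J$, define
\[
\xi^f_c:=\sum_{a\in W^J}\ \sum_{|h|\geq R}f(a,h,c)\,y(ahc^{-1})\,T_{ah},\qquad\|\xi^f\|^2:=\sum_c\|\xi^f_c\|_2^2.
\]
If $f$ is supported in $\{\omega\leq n\}$, then \eqref{eq:Count} gives $\|\xi^f\|^2\lesssim(1+n)\theta^2$.

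\begin{lemma}\label{Pairing}
Let $Z\in\mathcal{M}$ be decomposed as in Corollary \ref{Pieces}(2), and let $Z'$ be $1_I\circ_AZ$ or $1_I\circ_\DD Z$ for an interval $I$. Let $f,f'$ be as above, with $f$ supported in $\{\omega\leq n\}$. Then
\[
\Big|\sum_c\langle Z'\xi_c^f,\xi_c^{f'}\rangle\Big|\lesssim\|\xi^f\|\,\theta\sum_k(k+1)(n+2^k)^{1/2}\|Z^{(k)}\|,
\]
where the sum runs over those $k$ for which $I$ meets $[-2^{k+1},2^{k+1}]$. The same bound holds with $\xi^f_c$ and $\xi^{f'}_c$ exchanged on the left.
\end{lemma}

\begin{proof}
By \eqref{eq:Dirichlet}, the truncation of $Z^{(k)}$ has norm $\lesssim(k+1)\|Z^{(k)}\|$. It vanishes for the excluded $k$. It changes both $|a|$ and $|h|$ by $O(2^k)$, so for fixed $c$ it changes $\omega(a,h,c)$ by $O(2^k)$. We may therefore restrict $f'$ to $\{\omega\leq n+O(2^k)\}$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Cubic}]
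For a real function $\phi$ on $W^3$ put
\[
\Sigma(\phi):=\re\sum_{g_1,g_2,g_3}\phi(g_1,g_2,g_3)\,y(g_1)y(g_2)y(g_3),
\]
so that $\tau(y^3)=\Sigma(t)$. Rotation and reflection generate a group of order six. It preserves $t$ and fatness, and since $y=y^\ast$ it preserves $\Sigma$. It acts by all permutations on $(\kappa_1,\kappa_2,\kappa_3)$, and on $(a_1,a_2,a_3)$ for fat triangles. The reflection exchanges the indices $1$ and $2$. We use the following elementary identity for real numbers:
\begin{equation}\label{eq:Cotlar}
\frac16\sum_{\pi\in S_3}\big(1+3\sgn(x_{\pi1}-x_{\pi2})\sgn(x_{\pi2}-x_{\pi3})\big)=1(x_1=x_2=x_3).
\end{equation}

Let $K\geq K_0:=\max\{4\rho,2R_1,R_2\}$. Put
\[
s_K:=\sgn(\kappa_1-\kappa_2)\,1(|\kappa_1-\kappa_2|>K),
\]
and recall that $\kappa_1-\kappa_2=|g_3|-|g_2|$. The reflection gives $\Sigma(s_Kt)=0$. Hence
\begin{equation}\label{eq:Split}
\tau(y^3)=6\,\Sigma(s_Kt^\flat)+3\,\Sigma\big(s_K(t-2t^\flat-\sigma t)\big)+\Sigma\big((1+3s_K\sigma)t\big).
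\end{equation}

\emph{Step 1: The first term of \eqref{eq:Split} is $O(K^{-1/4}\theta^2)$.}
Consider the elements $g_2$ of the first kind whose chosen flat $(u,h,c)$ has type $J$. By the discussion after \eqref{eq:Flat}, $t^\flat$ vanishes unless $g_3^{-1}=ah_0c^{-1}$ for a flat $(a,h_0,c)$ of type $J$. In that case $t^\flat=\langle T_{g_1}T_{uh},T_{ah_0}\rangle$ and $|g_3|-|g_2|=|ah_0|-|uh|$. So these $g_2$ contribute the real part of
\[
\sum_c\big\langle\big((1_{(K,\infty)}-1_{(-\infty,-K)})\circ_\DD y\big)\xi_c^f,\ \xi^1_c\big\rangle,
\]
where $f$ is the indicator of the chosen flats. We have $\|\xi^f\|\leq\theta$, and $f$ is supported in $\{\omega\leq2R_1\}$. By Lemma \ref{Pairing} and Corollary \ref{Pieces}(2), the contribution is
\[
\lesssim\theta^2\sum_{2^{k+1}>K}(k+1)2^{-k/2}\lesssim K^{-1/4}\theta^2.
\]

Group the elements $g_2=g$ of the second kind according to $n=|g|$ and $c=c_g$. They contribute the real part of $\sum_{n,c}\langle y\zeta_{n,c},\eta_{n,c}\rangle$. Here $\zeta_{n,c}$ is the sum of $y(g)T_{u_g}$ over the group, and
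\[
\eta_{n,c}(v):=\sum_{g_3}\sgn(|g_3|-n)\,t(v,c,g_3)\,\overline{y(g_3)},
\]
summed over $g_3$ with $\big||g_3|-n\big|>K$ and $|v|+|c|\leq|g_3|+2\rho$. Put $j:=|v|-\lfloor n/2\rfloor$. In every non-zero term, $j$ is within $2\rho$ of $|g_3|-n$. So $\eta_{n,c}$ is supported where $|j|\geq K/2$.

For $N=2^iK/2$, $i\in\mathbb{N}$, let $\eta^N_{n,c}$ be the part of $\eta_{n,c}$ where $N\leq|j|<2N$. A given $g_3$ contributes to it for $O(N)$ values of $n$. For each of them it contributes for boundedly many $(v,c)$, by Lemma \ref{Multiplicity}. Together with Lemma \ref{Basic}(2), the Schur test gives $\sum_{n,c}\|\eta^N_{n,c}\|_2^2\lesssim N\theta^2$. The vector $\zeta_{n,c}$ is supported on elements of length $\lfloor n/2\rfloor$, and $L(y)\leq1$, so
\[
|\langle y\zeta_{n,c},\eta^N_{n,c}\rangle|\leq N^{-1}\|\zeta_{n,c}\|_2\|\eta^N_{n,c}\|_2.
\]
Since $\sum_{n,c}\|\zeta_{n,c}\|_2^2\leq\theta^2$, the total is $\lesssim\sum_NN^{-1/2}\theta^2\lesssim K^{-1/2}\theta^2$.

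\smallskip
\emph{Step 2: Thin triangles.}
Consider the part of the last term of \eqref{eq:Split} that comes from triangles which are not fat. Average its weight $1+3s_K\sigma$ over the six symmetries. By \eqref{eq:Cotlar}, the average vanishes unless two of the $\kappa_i$ differ by at most $K$, that is, unless two side lengths do. By Lemma \ref{Cut}, the middle term of \eqref{eq:Split} is also supported on $2R$-thin triangles with this property. Proposition \ref{Thin} bounds both contributions by a multiple of
\[
\sum_{n_1}\ \sum_{|n_2-n_3|\leq K}\|P_{n_1}y\|_2\|P_{n_2}y\|_2\|P_{n_3}y\|_2\lesssim K\theta^2\sum_n\|P_ny\|_2\lesssim K\theta^{5/2}.
\]
Here $y$ is regarded as a vector. For the last inequality, split the sum at $n=1/\theta$ and use \eqref{eq:H1}.

\smallskip
\emph{Step 3: Fat triangles.}
For a fat triangle, let $F:=(a_2,h_2,a_3)$ and $F':=(a_1,h_3^{-1},a_3)$. These are flats of $g_2$ and $g_3^{-1}$, and the reflection exchanges them. Apply \eqref{eq:Cotlar} to $x_i=|a_i|$, and then average with the reflection. This shows that on fat triangles the weight $1+3s_K\sigma$ may be replaced by
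\begin{align*}
\mu:={}&1\big(\varepsilon_0(F)=\varepsilon_0(F')=0\big)+\tfrac32\,s_K\,\big(\varepsilon(F)-\varepsilon(F')\big)\\
&-\tfrac32\sgn(|a_1|-|a_2|)\big(\varepsilon_0(F)-\varepsilon_0(F')\big).
\end{align*}
We claim that $\mu=0$ if $\omega(F)>K$ and $\omega(F')>K$. In that case the first term vanishes, and $\varepsilon=\varepsilon_0$ on both flats by \eqref{eq:Signs}. If the two signs agree, we are done. Otherwise, by symmetry, $|a_2|+|h_2|<|a_3|-K$ and $|a_1|>|a_3|+K$. Then $|g_3|-|g_2|>K$, so $s_K=1=\sgn(|a_1|-|a_2|)$. This proves the claim.

Therefore $\mu=\mu\,1(\omega(F)\leq K)+\mu\,1(\omega(F)>K)\,1(\omega(F')\leq K)$. This is a combination, with bounded coefficients, of boundedly many products $m\,f(F)f'(F')$. In each product, $|f|,|f'|\leq1$, one of $f$ and $f'$ is supported in $\{\omega\leq K\}$, and $m$ is the indicator of an interval in the variable $|a_1|-|a_2|$ or $|a_1h_3^{-1}|-|a_2h_2|$.

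By Proposition \ref{Fat}, the sum over fat triangles is the sum over all cores with weight $t(h_1,h_2,h_3)$. Moreover,
\[
\langle Y_JT_{a_2h_2},T_{a_1h_3^{-1}}\rangle=\sum_{|h_1|\geq R}y(a_1h_1a_2^{-1})\,t(h_1,h_2,h_3).
\]
So for each $J$, every product contributes the real part of a sum as in Lemma \ref{Pairing}, with $Z=Y_J$, $c=a_3$ and $n=K$. By Lemma \ref{Small} and Corollary \ref{Pieces}(2),
\[
\|Y_J^{(k)}\|\lesssim\min\{\theta^{\beta_0},2^{-k}\}\leq\theta^{\beta_0/4}2^{-3k/4}.
\]
Hence the fat triangles contribute $O(K\theta^{2+\beta_0/4})$.

\smallskip
Altogether, $|\tau(y^3)|\lesssim(K^{-1/4}+K\theta^{\beta_0/4})\theta^2$. Taking $K:=K_0\theta^{-\beta_0/5}$ proves the proposition with $\beta=\beta_0/20$.
\end{proof}

\subsection{The Gagliardo--Nirenberg Inequality}

\begin{theorem}\label{GN}
If $(W,S)$ has finite rank and isolated flats, then \eqref{eq:GN} holds.
\end{theorem}

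\begin{proof}
By passing to real and imaginary parts, we may assume $x=x^\ast$. On a compact interval containing the spectrum of $x$ in its interior, the map $f\mapsto[D,f(x)]$ is continuous for the $C^2$-norm. Polynomial approximation therefore extends Proposition \ref{Cubic} to $y=f(x)$ for smooth real $f$.

Let $l_j:=1-2^{-j-1}$. By rescaling one fixed function, choose smooth $0\leq f_j\leq1$ with $f_j=0$ on $(-\infty,l_j]$ and $f_j=1$ on $[l_{j+1},\infty)$. By \eqref{eq:Calculus}, $\|[D,f_j(x)]\|\lesssim2^jL(x)$. Put $m_j:=\tau(f_j(x)^2)$. Then $m_0\leq4\|x\|_2^2$. Since $f_{j+1}^2\leq f_j^3$, Proposition \ref{Cubic} gives
\[
m_{j+1}\leq C\,2^j(1+L(x))\,m_j^{1+\beta/2}.
\]
If $C(1+L(x))m_0^{\beta/2}\leq2^{-2/\beta}$, induction yields $m_j\leq2^{-2j/\beta}m_0\to0$. Then $1(x\geq1)$ has trace zero, so it vanishes. The same applies to $-x$. Hence there is a constant $c_1>0$ such that
\[
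(1+L(x))\|x\|_2^\beta\leq c_1\quad\Longrightarrow\quad\|x\|\leq1.
\]
Put $\alpha:=\beta/(1+\beta)$. For $x\neq0$, the hypothesis holds for $x/M$, where $M$ is a large constant multiple of $\|x\|_2+L(x)^{1-\alpha}\|x\|_2^\alpha$.
\end{proof}

The inequality is stable under adding affine factors.

\begin{proposition}\label{Products}
If \eqref{eq:GN} holds for a finite rank Coxeter group $W_1$, and $W_2$ is a virtually Abelian Coxeter group of finite rank, then \eqref{eq:GN} holds for $W_1\times W_2$, with different constants.
\end{proposition}

\begin{proof}
Apply Section \ref{S3} to $W_2$, with $H=\ell^2(W_1)$ and $A$ the length operator. Let $x=\sum_{h\in W_2}x_h\otimes T_h$ with $\|x\|+L(x)=1$. As in Lemma \ref{Small}, $L(x_h)\leq1+|h|$, so $\|x_h\|\lesssim(1+|h|)\|x\|_2^\alpha$. By Corollary \ref{Pieces}(2), $\|(1-\Pi_N)x\Pi_0\|\lesssim1/N$. As $W_2$ has polynomial growth, Corollary \ref{Pieces}(1) gives a constant $d_1$ with
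\[
\|x\|\lesssim n^{d_0}\big(N^{d_1}\|x\|_2^\alpha+N^{-1}\big)+n^{-1}\qquad(n,N\geq1).
\]
Take $N=n^{d_0+1}$ and $n=\|x\|_2^{-\alpha'}$ with $\alpha'>0$ small. By homogeneity, $\|x\|\lesssim(\|x\|+L(x))^{1-\alpha'}\|x\|_2^{\alpha'}$ for all $x$. Distinguishing the cases $\|x\|\geq L(x)$ and $\|x\|<L(x)$ gives \eqref{eq:GN}.
\end{proof}

\begin{theorem}\label{CQMS}
Let $W=W_1\times W_2$ be a finite rank Coxeter group, where $W_1$ has isolated flats and $W_2$ is virtually Abelian or trivial. Then $(C^\ast_{r,q}(W),L_S^{(q)})$ is a compact quantum metric space for every multi-parameter $q$.
\end{theorem}

\begin{proof}
By \eqref{eq:H1}, $\mathcal{B}_q$ is contained in the compact set
\[
\Omega:=\{\xi\in\ell^2(W)\mid\xi(e)=0,\ \|D\xi\|_2\leq1\}.
\]
By Theorem \ref{GN} and Proposition \ref{Products},
\begin{equation}\label{eq:Holder}
\|x-x'\|\lesssim\|x-x'\|_2^\alpha\qquad\text{for all }q\in\mathcal{K}\text{ and }x,x'\in\mathcal{B}_q.
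\end{equation}
So $\mathcal{B}_q$ is totally bounded in the operator norm.
\end{proof}

\section{Continuity in the Quantum Gromov--Hausdorff Propinquity}\label{S6}

The propinquity is defined for lower semi-continuous Leibniz Lip-norms. We therefore pass to the closure $\overline{L}{}^{(q)}_S$ of $L^{(q)}_S$, whose unit ball is the norm closure of $\mathcal{B}_q+\mathbb{R}1$; see \cite{Rieffel99}. It is lower semi-continuous, inherits the Leibniz property, and induces the same metric on states.

As in \cite{KP}, we use the bridge given by the inclusions into $\mathcal{B}(\ell^2(W))$, with pivot $1$. Its height is zero. By \cite{Lat}, the propinquity between the spaces at $q$ and $q'$ is thus at most the Hausdorff distance between $\mathcal{B}_q$ and $\mathcal{B}_{q'}$ in the operator norm.

\begin{theorem}\label{Continuity}
Let $W$ be as in Theorem \ref{CQMS}. The map $q\mapsto(C^\ast_{r,q}(W),\overline{L}{}^{(q)}_S)$ is continuous for the quantum Gromov--Hausdorff propinquity at $q=1$ and at every point of a dense $G_\delta$ set of multi-parameters.
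\end{theorem}

\begin{proof}
Let $q_n\to q$. For fixed $w$, the operators $T_w$ and $[D,T_w]$ depend norm continuously on the parameter. By keeping coefficients fixed and rescaling, we see that
\begin{equation}\label{eq:Lower}
\text{every }x\in\mathcal{B}_q\text{ is an operator norm limit of elements }x_n\in\mathcal{B}_{q_n}.
\end{equation}

Suppose that $\mathcal{B}_{q_n}\to\mathcal{B}_q$ in the Hausdorff distance of $\ell^2(W)$. Choose a finite $\epsilon$-net of $\mathcal{B}_q$ for $\|\cdot\|_2$, and approximate its elements as in \eqref{eq:Lower}. For large $n$ the approximants form a $3\epsilon$-net of $\mathcal{B}_{q_n}$. By \eqref{eq:Holder}, both are $O(\epsilon^\alpha)$-nets for the operator norm. So the Hausdorff distance in the operator norm tends to zero too. It therefore suffices to prove continuity in $\ell^2(W)$.

By \eqref{eq:Lower}, for each $\xi\in\Omega$ the function $q\mapsto\operatorname{dist}_2(\xi,\mathcal{B}_q)$ is upper semi-continuous. Its points of continuity thus form a dense $G_\delta$ set. Intersect these sets over a countable dense subset of $\Omega$. The distance functions are $1$-Lipschitz in $\xi$ and $\Omega$ is compact, so $q\mapsto\mathcal{B}_q$ is Hausdorff continuous at every point of the intersection.

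Now let $q_n\to1$, and let $x_n\in\mathcal{B}_{q_n}$ converge to $\xi$ in $\ell^2(W)$. By compactness and \eqref{eq:Lower}, it remains to show that $\xi$ lies in the $\ell^2$-closure of $\mathcal{B}_1$. For $v,w\in W$,
\[
\langle x_nT_v,T_w\rangle=\langle x_n,T_wT_v^\ast\rangle\longrightarrow\xi(wv^{-1}),
\]
where the products are taken at the parameter $q_n$. Hence the matrix $((|w|-|v|)\xi(wv^{-1}))_{w,v}$ has norm at most $1$. Coxeter groups of finite rank are weakly amenable with constant $1$ \cite{Fendler,Jan}. That is, there are finitely supported functions $\phi_i\to1$ pointwise such that the kernels $\phi_i(wv^{-1})$ are contractive Schur multipliers. By averaging, we may take them real and symmetric. Then $\phi_i\xi\in\mathcal{B}_1$ and $\phi_i\xi\to\xi$ in $\ell^2(W)$.
\end{proof}

\section{Final Remarks}\label{S7}

\subsection{The Haagerup-type Condition}
This condition asks for $\|P_ixP_j\|\lesssim\|x\|_2$ whenever $x$ is supported on a sphere. If $W$ is word-hyperbolic there are no flats, so the condition follows from Proposition \ref{Thin}.

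Conversely, let $W$ be any finite rank Coxeter group that is not word-hyperbolic. By Moussong's theorem \cite[Chapter 12]{Davis}, it has an irreducible affine special subgroup of rank at least three, or two commuting infinite irreducible special subgroups. In either case there are $u,v$ generating $\mathbb{Z}^2$ with $|u^iv^j|=(i+j)|u|$ for $i,j\geq0$. One takes suitable powers of two independent translations in a closed chamber, or of two Coxeter elements \cite{Speyer}. As in \cite{KP}, consider $x:=\sum_{i=0}^nT_{u^iv^{n-i}}$. Both $x$ and $x^2$ are supported on spheres, and $\|x^2\|_2\gtrsim n^{1/2}\|x\|_2^2$.

So the condition holds exactly for word-hyperbolic $W$, as expected in \cite[Section 5.1]{KP}. In particular, it yields none of the non-hyperbolic cases of Theorem \ref{A}.

\subsection{Remaining Cases}
We do not answer \cite[Question 5.2]{KP} for all Coxeter systems. Our proof uses the virtually Abelian structure of the peripheral subgroups through Proposition \ref{Doubling}. It does not cover, for example, a product of two non-amenable Coxeter groups.

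Nor do we obtain continuity at every parameter. By the proof of Theorem \ref{Continuity}, a positive answer to the following question would give it.

\begin{question}
Let $W$ have isolated flats, and let $x=x^\ast\in\mathcal{N}_q(W)$ satisfy $\tau(x)=0$ and $\|[D,x]\|\leq1$. Does $x$ lie in the $\ell^2$-closure of $\mathcal{B}_q$?
\end{question}

\end{document}
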